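\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sN}{\mathsf N}
\newcommand{\pa}{\partial}
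\newcommand{\eps}{\epsilon}
\newcommand{\lb}{\mathrm{lb}}
\newcommand{\rb}{\mathrm{rb}}
\newcommand{\ff}{\mathrm{ff}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\extcup}{\mathbin{\overline\cup}}
\newcommand{\pfstep}[1]{\smallskip$\bullet$\ \underline{\textit{#1}}}

\begin{document}

\title{Sharp elliptic parametrices in the 0-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal index sets for parametrices of fully elliptic 0-pseudodifferential operators with constant boundary spectrum. One operator serves as both left and right parametrix, and only integer exponents occur in its expansion at the front face of the 0-double space. When the boundary spectrum varies, we obtain complete branching expansions at all three boundary hypersurfaces. In both settings, the exact obstruction to smoothness at the front face is a pair of indicial roots which lie on opposite sides of the weight and differ by an integer.
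\end{abstract}

\maketitle

\section{Introduction}

This note determines how small the index sets of an elliptic parametrix in the 0-calculus of Mazzeo--Melrose \cite{MM} can be, and describes the parametrix when the indicial roots vary along the boundary. Our starting point is Hintz's construction \cite{H}, to which we refer for background.

Let $X$ be a manifold with boundary of dimension $n=d+1\geq2$, with boundary defining function $x$ and a collar $[0,2)_x\times\pa X$. The 0-double space $X^2_0=[X^2;\diag_{\pa X}]$ has boundary hypersurfaces $\lb,\ff,\rb$. In local coordinates $(x,y,x',y')$, they are defined by $x/\rho$, $\rho$, $x'/\rho$, where
\[
  w=y-y',\qquad \rho=(x^2+x'^2+|w|^2)^{1/2}.
\]
We fix a positive 0-density, let operators act on functions, and identify them with their kernels. We write $\Psi_0^m$ for the small calculus, $\Psi_0^{-\infty,(\cE_\lb,\cE_\ff,\cE_\rb)}$ for polyhomogeneous kernels on $X^2_0$, and $\Psi^{-\infty,(\cE_0,\cE_1)}$ for polyhomogeneous kernels on $X^2$, which are called \emph{fully residual}. An element $(z,k)$ of an index set stands for a term with \emph{exponent} $z$ and $k$ factors of the logarithm. Sums of index sets are taken elementwise, and
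\[
  \cE\extcup\cF=\cE\cup\cF\cup\{(z,k+l+1)\colon(z,k)\in\cE,\ (z,l)\in\cF\}.
\]
The space $\cA^{(a,c,b)}$ consists of the kernels which are conormal on $X_0^2$ with weights $a-\eps$, $c-\eps$, $b-\eps$ at $\lb,\ff,\rb$ for every $\eps>0$. A kernel with weight $\infty$ at a face is \emph{flat} there.

Throughout, $P\in\Psi_0^m$ is properly supported and \emph{fully elliptic at the weight $\alpha$} \cite[Definition~1.2]{H}. This means that its principal symbol is elliptic, its indicial family
\[
  I(y,z)=(x^{-z}Px^z)|_{x=0},\qquad y\in\pa X,\ z\in\C,
\]
has no zeros on $\Re z=\alpha$, and its reduced normal operators are invertible at this weight. If $X$ is noncompact and the zeros depend on $y$, we require this for all weights near $\alpha$, as in \cite[Theorem~3.4]{H}. For compact $X$ this is automatic \cite[Remark~3.5]{H}.

\begin{definition}[Parametrices]
Let $Q\in\Psi_0^{-m}+\cA^{(a,0,b)}$ with $a>\alpha$ and $b>d-\alpha$. We call $Q$ a \emph{right parametrix} if $PQ-\Id\in\cA^{(\infty,\infty,b)}$, a \emph{left parametrix} if $QP-\Id\in\cA^{(a,\infty,\infty)}$, and \emph{two-sided} if it is both.
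\end{definition}

The boundary spectrum is \emph{constant} if the zeros of $I(y,\cdot)$ and their orders do not depend on $y$. In this case, \cite[Theorem~1.5]{H} provides a polyhomogeneous right parametrix and a separate left parametrix. Hintz points out that their index sets are probably far from optimal.

To state the optimal ones, put $\nu=0$ if the boundary spectrum is constant and $\nu=1$ otherwise. Let $\mu_\pm(y,z)$ be the order of vanishing of $I(y,\cdot)$ at $\pm z$ if $\Re z>\pm\alpha$, and $0$ otherwise. Set
\begin{equation}
\label{EqSets}
\begin{gathered}
  m_\pm(y,z)=\sum_{j\geq0}(1+\nu j)\,\mu_\pm(y,z-j),\qquad
  \cF_\pm(y)=\{(z,k)\colon 0\leq k<m_\pm(y,z)\},\\
  \cG(y)=\cF_+(y)+\cF_-(y)+d.
\end{gathered}
\end{equation}
For $\nu=0$ we omit $y$ and put $\cG_\Z=\{(z,k)\in\cG\colon z\in\Z\}$. We call $P$ \emph{resonant} if some $\cG(y)$ has an integer exponent. Equivalently, for some $y$, two zeros of $I(y,\cdot)$ on opposite sides of $\Re z=\alpha$ differ by an integer.

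\begin{thm}[Sharp parametrix]
\label{ThmSharp}
If the boundary spectrum is constant, then there is
\[
  Q\in\Psi_0^{-m}+\Psi_0^{-\infty,(\cF_+,\ \N_0\extcup\cG_\Z,\ \cF_-+d)}
\]
such that
\[
  \Id-PQ\in\Psi^{-\infty,(\emptyset,\cF_-+d)},\qquad \Id-QP\in\Psi^{-\infty,(\cF_+,\emptyset)}.
\]
Every two-sided parametrix differs from $Q$ by an element of $\Psi^{-\infty,(\cF_+,\cF_-+d)}$.
\end{thm}

No element of these index sets can be dropped, whatever the principal symbol and the normal operator may be.

\begin{thm}[Optimality]
\label{ThmOpt}
Let $X$ be compact and let the boundary spectrum be constant. There is $\tilde P\in P+x\Psi_0^{-\infty}$ with the following property. If $\tilde P$ has a left or right parametrix $\tilde Q\in\Psi_0^{-m}+\Psi_0^{-\infty,(\cE_\lb,\cE_\ff,\cE_\rb)}$, then
\[
  \cE_\lb\supset\cF_+,\qquad\cE_\rb\supset\cF_-+d.
\]
If both inclusions are equalities, or if $\tilde Q$ is two-sided, then also $\N_0\cup\cE_\ff\supset\N_0\extcup\cG_\Z$.
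\end{thm}

The index sets of Theorem~\ref{ThmSharp} are contained in those of \cite[Theorem~1.5]{H}. To see the difference, suppose that $I$ has just two simple zeros $\zeta$ and $d-\zeta$, with $\Re\zeta>\alpha=d/2$, as for an asymptotically hyperbolic Laplacian. For the right parametrix of \cite{H}, the permitted power of the logarithm grows linearly with the exponent at $\lb$, and quadratically at $\ff$ and $\rb$. Theorem~\ref{ThmSharp} gives no logarithms at $\lb$ and $\rb$. At $\ff$ it gives smoothness if $2\zeta\notin\Z$, and a single logarithm from order $2\zeta$ on otherwise.

For variable boundary spectrum we need expansions whose exponents may move and cross. Let
\[
  D=x\pa_x,\qquad D'=x'\pa_{x'},\qquad\cR=D+D'+w\cdot\pa_y.
\]
For $H=\lb,\ff,\rb$, let $(D_H,y_H)$ be $(D,y)$, $(\cR,y')$, $(D',y')$, respectively.

\begin{definition}[Branching expansions]
\label{DefBr}
A kernel $K\in\cA^{(a,c,b)}$ has a \emph{branching expansion at $H$ with index sets $\cE(y)$} if the following holds in local coordinates.
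\begin{enumerate}
\item For all $y_0\in\pa X$ and $M\in\N$ there is a monic polynomial $L(y,\cdot)$, smooth in $y$ near $y_0$, whose roots are exponents of $\cE(y)$, such that $L(y_H,D_H)K$ has weight $M$ at $H$ and the same weights as $K$ at the other faces.
\item On each integral curve of $D_H$ tending to $H$, the resulting polyhomogeneous expansion of $K$ has index set $\cE(y_H)$.
\end{enumerate}
\end{definition}

By the Mellin transform, (1) expresses $K$ to any order, uniformly in $y_H$, by contour integrals $\oint\rho_H^z\,q(z)L(y_H,z)^{-1}\,dz$. Here $\rho_H$ defines $H$, and $q$ is holomorphic with values in conormal functions on $H$.

\begin{thm}[Arbitrary boundary spectrum]
\label{ThmVar}
Let $Q_0\in\Psi_0^{-m}$ be a symbolic parametrix of $P$.
\begin{enumerate}
\item $P$ has a two-sided parametrix.
\item For every two-sided parametrix $Q$, the kernel $Q-Q_0$ has branching expansions at $\lb,\ff,\rb$ with index sets $\cF_+(y)$, $\N_0\extcup\cG(y)$, $\cF_-(y)+d$.
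\item If $P$ is not resonant, it has a two-sided parametrix $Q$ with $Q-Q_0$ smooth at $\ff$. If $P$ is resonant, some $\tilde P\in P+x\Psi_0^{-\infty}$ has no such parametrix.
\end{enumerate}
\end{thm}

The factor $1+j$ in \eqref{EqSets} accounts for the logarithms in $(x\pa_y)^jx^{z(y)}$. We do not claim that the powers of the logarithm in part (2) are optimal when $\nu=1$.

For differential operators with constant indicial roots, the sets $\cF_\pm$ are those of the Frobenius method, and index sets of this kind at the side faces go back to Mazzeo \cite[Theorem~6.1]{Maz}; see also \cite[Theorem~3.1]{Usula}. Right parametrices which are smooth at $\ff$ were constructed for Laplacians by Mazzeo--Melrose \cite{MM} and, with a simple variable root on each side of the weight, by Borthwick \cite{Bor}. Engli\v s \cite{Eng} found a logarithm of the kind allowed by $\cG_\Z$ in Poisson kernels of smooth domains. For general operators with variable boundary spectrum, Lauter \cite{Lau} and Hintz \cite[Theorem~3.4]{H} obtain conormal bounds but no complete expansions. Definition~\ref{DefBr} adapts Schulze's branching asymptotics \cite{SV} to kernels on $X_0^2$.

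We start from the conormal parametrices of \cite{H} and add three ingredients. The first is a way to solve away errors at $\lb$ and $\rb$ simultaneously without disturbing the behavior at $\ff$ (Proposition~\ref{PropTwo}). The second is that $\cR(\cR-1)\cdots(\cR-N+1)$, applied to a parametrix, gains $N$ tangential derivatives. This reduces the expansion at $\ff$ to those at the side faces (Proposition~\ref{PropFF}). It is a kernel version of the expansion of operator-valued symbols into homogeneous terms in the edge calculus \cite{FHS} and the symbolic 0-calculus \cite{Usula}. Third, to prove optimality, we prescribe the logarithmic terms of the parametrix first and then construct the operator.

\begin{rmk}[Inverses]
If $X$ is compact and $P$ is invertible on the 0-Sobolev spaces $x^{\alpha-d/2}H_0^s$, then $P^{-1}=Q+QR+R'P^{-1}R$, where $Q$ is a two-sided parametrix, $R=\Id-PQ$ and $R'=\Id-QP$. So $P^{-1}$ is a two-sided parametrix, and Theorems~\ref{ThmSharp} and~\ref{ThmVar} describe it.
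\end{rmk}

\section{The 0-calculus with bounds}

All estimates are local. We put $\cR_N=\cR(\cR-1)\cdots(\cR-N+1)$. The space $\cS^{a,b}$ consists of those $U\in\cA^{(a,0,b)}$ which are smooth at $\ff$, that is, $\cR_NU\in\cA^{(a,N,b)}$ for all $N$. We write $\cA^{a,b}(X^2)$ for conormal kernels on $X^2$, again with an arbitrarily small loss in the weights. By the interpolation inequalities for derivatives, a conormal kernel which satisfies a better pointwise bound is conormal with the better weights.

The transpose $P^t$ has indicial family $I(y,d-z)$ and is fully elliptic at $d-\alpha$. Hence each statement about left composition with $P$, the face $\lb$ and the set $\cF_+$ has a mirror image about right composition, $\rb$ and $\cF_-+d$.

\subsection{Composition and conormal parametrices}

We use the following results of \cite{H}.

\begin{enumerate}
\item[(H1)] \cite[Lemma~2.15]{H} The function $I(y,z)$ is entire in $z$. In each vertical strip, $|I(y,z)|\geq c|z|^m$ for large $|z|$, locally uniformly in $y$.
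\item[(H2)] \cite[Propositions~2.2 and~2.7, Lemma~2.4]{H} If $b+a'>d$ and one factor is properly supported, then
\[
  \cA^{(a,c,b)}\circ\cA^{(a',c',b')}\subset\cA^{(\min(a,c+a'),\ \min(c+c',a+b'),\ \min(b+c',b'))}.
\]
The same rule holds for index sets, with $\extcup$ in place of $\min$, the small calculus having index sets $(\emptyset,\N_0,\emptyset)$. A polyhomogeneous kernel maps functions with index set $\cF$ to functions with index set $\cE_\lb\extcup(\cE_\ff+\cF)$ if $\Re(\cE_\rb+\cF)>d$.
\item[(H3)] \cite[Theorems~1.5 and~3.4]{H} For $a>\alpha$ and $b>d-\alpha$ close to these values, there are properly supported $Q_L,Q_R\in\Psi_0^{-m}+\cA^{(a,0,b)}$ with $Q_LP-\Id,\ PQ_R-\Id\in\cA^{(a,\infty,b)}$.\footnote{Cut off the parametrices of \cite{H} near the diagonal. We use only conormality on $X_0^2$ from \cite[Theorem~3.4]{H}. For $n\geq2$ conormality on $X^2$ is a stronger property, and we prove it where it is needed.}
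\end{enumerate}

Fix a properly supported $Q_0\in\Psi_0^{-m}$ which inverts $P$ modulo $\Psi_0^{-\infty}$. If $Q$ is $Q_L$, $Q_R$ or any parametrix, then computing $Q_0PQ$ or $QPQ_0$ in two ways shows that $Q-Q_0\in\cA^{(a,0,b)}$.

\subsection{Action of the small calculus}

Near a boundary point, and up to a kernel which is flat at all faces, an element of $\Psi_0^m$ has the form
\[
  \Op(k)u(x,y)=\iint k(x,y,t,Y)\,u(xt,y+xY)\,\frac{dt}{t}\,dY.
\]
Here $k$ is a smooth function of $(x,y)$ with values in distributions of a fixed finite order on $(0,\infty)_t\times\R^d_Y$ which decay faster than every power of $t+t^{-1}+|Y|$. We allow all such $k$. This includes the Mellin multipliers $p(y,D)$, for which $k=k_0(y,t)\delta(Y)$.

\begin{lemma}[Left composition]
\label{LemmaAct}
Let $\Op(k)$ act in the left variables of kernels supported in a coordinate chart.
\begin{enumerate}
\item $\Op(k)$ is continuous on $\cA^{(a,c,b)}$, $\rho^j\cS^{a,b}$ and $\cA^{a,b}(X^2)$, for all weights and all $j\in\N_0\cup\{\infty\}$.
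\item For every $N$ there are Mellin multipliers $p_{i\beta}$, with $p_{00}$ the indicial family, such that
\[
  \Op(k)=\sum_{i+|\beta|<N}p_{i\beta}(y,D)\,x^i(x\pa_y)^\beta+\sum_{i+|\beta|=N}\Op(k_{i\beta})\,x^i(x\pa_y)^\beta.
\]
\item There are constants $c_{Ni\beta}$, with $c_{N00}=1$, such that
\[
  \cR_N\Op(k)U=\sum_{i+|\beta|\leq N}c_{Ni\beta}\,x^iw^\beta\Op(\pa_x^i\pa_y^\beta k)\,\cR_{N-i-|\beta|}U.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The dilation $\lambda^\cR$ sends $(x,w,x')$ to $(\lambda x,\lambda w,\lambda x')$ and fixes $y'$. Thus $\lambda^\cR\Op(k)U=\Op(k_\lambda)\lambda^\cR U$, where $k_\lambda=k(\lambda x,y'+\lambda w,t,Y)$. Differentiating $N$ times at $\lambda=1$ gives (3).

For (2), apply Taylor's formula with integral remainder to $k$ in $x$ and to $u(xt,y+xY)$ in $xY$. The resulting distributions arise from derivatives of $k$ by multiplication with powers of $t^{-1}$ and $Y$ and by averaging over the maps $Y\mapsto\theta Y$, $0\leq\theta\leq1$. These operations preserve rapid decay.

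For (1), replacing $(x,y)$ by $(xt,y+xY)$ changes $x$ and $\rho$ by factors which, together with their inverses, are polynomially bounded in $t+t^{-1}+|Y|$. Derivatives of $U(xt,y+xY,x',y')$ in $(t,Y)$ are 0-derivatives of $U$ times powers of $t^{-1}$. So $\Op(k)U$ satisfies the same pointwise bound as $U$. The commutators of $\Op(k)$ with $D$ and $\pa_y$ are again of the form $\Op(k')$, and the b-vector fields on $X_0^2$ are spanned by $D$, $D'$, $\pa_y+\pa_{y'}$ and $\rho\pa_y$. This gives the bounds for derivatives. Smoothness at $\ff$ is preserved by (3).
\end{proof}

On each space in (1), the operators $x$ and $x\pa_y$ increase the weight $a$ by $1$.

\subsection{Tangential regularity}

Take $a,b$ as in (H3). Let $\cK_N$ be the space of kernels which remain in $\cA^{(a,0,b)}$ when up to $N$ b-vector fields on $X$ are applied in the left variables. Locally, this means that $\pa_y^\gamma U\in\cA^{(a,0,b)}$ for $|\gamma|\leq N$. For a general conormal kernel, each $\pa_y$ costs a factor $\rho^{-1}$.

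\begin{lemma}[The spaces $\cK_N$]
\label{LemmaK}
\leavevmode
\begin{enumerate}
\item We have $\cA^{(a,N,b)}\subset\cK_N$. The operators $\Op(k)$, $D'$ and $\pa_y+\pa_{y'}$ preserve $\cK_N$. Multiplication by $x$ or $w$ maps $\cK_N$ to $\cK_{N+1}$.
\item If $U\in\cA^{(a,0,b)}$ and $PU\in\cK_N$, then $U\in\cK_N$.
\item Let $a'\geq a$, $b'\geq b$, $\eps>0$ and $M\in\N$. If $N$ is large enough, then every $U\in\cK_N\cap\cA^{(a',0,b')}$ satisfies $\pa_y^\beta U=O(x^{a'-\eps}x'^{\,b'-\eps})$ for $|\beta|\leq M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $[\pa_y,\Op(k)]=\Op(\pa_yk)$ and because $\rho\pa_y$, $x\pa_y$, $w_i\pa_y$ are b-vector fields on $X_0^2$.

For (2), write $U=Q_LPU-(Q_LP-\Id)U$. If $V$ is a b-vector field on $X$, the sum of its left and right lifts is tangent to the diagonal and to all faces of $X_0^2$. Hence $[V,Q_L]$ lies in the same class as $Q_L$, as observed in \cite[\S3]{Maz}. By (H2), $Q_L$ therefore preserves $\cK_N$. The second term lies in $\cK_N$ by (H2), since $V$ preserves $\cA^{(a,\infty,b)}$.

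For (3) it suffices to work near $\ff$. If $|\gamma|\leq N$, then $\pa_y^\gamma U$ lies in both $\cA^{(a,0,b)}$ and $\cA^{(a',-N,b')}$. Take the geometric mean of the two bounds with exponents $\theta$ and $1-\theta$. For small $\theta>0$, independent of $N$, this gives
\[
  |\pa_y^\gamma U|\leq Cx^{a'-\eps}x'^{\,b'-\eps}\rho^{-(1-\theta)N-a'-b'}.
\]
Fix $x,x',y'$ and a small $\delta>0$, and compute $\pa_y^\beta U$ at $w\neq0$ by Taylor's formula of order $N-|\beta|$ about $w+\delta w/|w|$. At $w+\tau w/|w|$ we have $\rho\geq\tau$. So the Taylor polynomial obeys the claimed bound, and the remainder obeys it with the constant
\[
  C\int_0^\delta\tau^{\theta N-|\beta|-a'-b'-1}\,d\tau.
\]
This is finite when $\theta N>M+a'+b'$.
\end{proof}

\begin{cor}[Descent to $X^2$]
\label{CorDesc}
Let $U\in\cA^{(a',0,b')}$ with $a'>\alpha$, $b'>d-\alpha$, and suppose that $PU$ or $UP$ is flat at $\ff$. Then $U\in\cA^{a',b'}(X^2)$. If $U$ is polyhomogeneous at $\lb$ and $\rb$, then it is fully residual with the same index sets.
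\end{cor}

\begin{proof}
We may assume that $PU$ is flat at $\ff$, and that $a\leq a'$, $b\leq b'$. Then $U\in\cK_N$ for all $N$. Apply Lemma~\ref{LemmaK}(3) to the derivatives of $U$ along $D$, $D'$, $\pa_y+\pa_{y'}$. For the last claim, do the same for $L(D)U$ and $L'(D')U$, where $L$ and $L'$ annihilate the expansions at $\lb$ and $\rb$ to a given order. Such estimates characterize polyhomogeneity \cite[Proposition~4.14.2]{Mel}.
\end{proof}

\section{Elliptic parametrix construction}

\subsection{Solving away errors at the side faces}

In this subsection $a,b$ are arbitrary, and $\cZ^{a,b}$ denotes either $\cA^{a,b}(X^2)$ or $\rho^j\cS^{a,b}$ for a fixed $j\in\N\cup\{\infty\}$. `Flat at $\lb$' means membership in $\cZ^{\infty,b}$, and similarly at $\rb$. We write $a-$ for a weight below $a$ which can be taken arbitrarily close to $a$. In iterations we choose these losses to be summable.

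\begin{lemma}[One face]
\label{LemmaOne}
Let $E\in\cZ^{a,b}$, where $a\in\R$ and $b\in\R\cup\{\infty\}$. There is $Z\in\cZ^{a-,b}$ such that $PZ-E$ is flat at $\lb$. If $EP\in\cZ^{a,b+1}$, one can arrange that $ZP\in\cZ^{a-,b+1}$.
\end{lemma}

\begin{proof}
For $\cZ=\cA(X^2)$, let $s=x$ and $s'=x'$. Otherwise, let $r(y,x',y')$ be a defining function of the front face of $\lb=[\pa X\times X;\diag_{\pa X}]$ which is independent of $x'$ near $\lb\cap\rb$. Put $s=x/r$, and let $s'$ be its transpose. After shrinking $r$, we have in either case product decompositions
\[
  \{s<1\}=[0,1)_s\times\lb,\qquad\{s,s'<1\}=[0,1)_s\times[0,1)_{s'}\times(\lb\cap\rb),
\]
with $D=s\pa_s$ and, in the second, $D'=s'\pa_{s'}$. Let $\chi\in C_c^\infty([0,1))$ equal $1$ near $0$, and put
\[
  J=\chi(x)I(y,D)\chi(x),\qquad J'=\chi(s')I(y',d-D')\chi(s').
\]
By Lemma~\ref{LemmaAct}, $P-J$ maps $\cZ^{\gamma,b}$ to $\cZ^{\gamma+1,b}$. Likewise $UP-J'U\in\cZ^{\gamma,b+1}$ for $U\in\cZ^{\gamma,b}$, because a change of the cutoffs contributes only terms which are flat at $\rb$.

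Given $\gamma$, (H1) provides a partition of unity $\phi_i$ on $\pa X$ and numbers $\gamma_i<\gamma$, as close to $\gamma$ as we like, such that $I(y,z)\neq0$ for $y\in\operatorname{supp}\phi_i$, $\Re z=\gamma_i$. Let $I_i^{-1}$ be the Mellin multiplier in $s$ with symbol $1/I$ on this line. Then
\[
  B=\sum_i\phi_i(y)\chi(s)I_i^{-1}\chi(s)\colon\cZ^{\gamma,b}\to\cZ^{\gamma-,b},
\]
and $JBU-U$ is flat at $\lb$, since $I(y,D)$ preserves every weight in $s$.

Put $E_0=E$, $Z_i=BE_i$ and $E_{i+1}=-(P-J)Z_i$, choosing $B$ each time for the weight of $E_i$. Then $Z_i\in\cZ^{(a+i)-,b}$, and $P(Z_0+\dots+Z_i)=E-E_{i+1}$ modulo terms flat at $\lb$. So $Z=\sum\chi(s/\eps_i)Z_i$ solves the problem if $\eps_i\to0$ fast enough.

For the last statement, consider the Fr\'echet spaces
\[
  \cY^\gamma=\{U\in\cZ^{\gamma,b}\colon UP\in\cZ^{\gamma,b+1}\}=\{U\in\cZ^{\gamma,b}\colon J'U\in\cZ^{\gamma,b+1}\}.
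\]
The operator $P-J$ commutes with right composition, so it maps $\cY^\gamma$ to $\cY^{\gamma+1}$. By the product decomposition at the corner, $B$ and $\chi(s/\eps)$, $\eps\leq1$, commute with $J'$. Hence the whole construction, including the convergence of the sum, takes place in the spaces $\cY^\gamma$.
\end{proof}

\begin{prop}[Both faces]
\label{PropTwo}
Let $E,E'\in\cZ^{a,b}$ satisfy $EP=PE'$. There is $Z\in\cZ^{a-,b-}$ such that $PZ-E$ is flat at $\lb$ and $ZP-E'$ is flat at $\rb$.
\end{prop}

\begin{proof}
Replacing $(E,E')$ by $(E-PZ,E'-ZP)$ preserves the hypothesis. By Lemma~\ref{LemmaOne} we may thus assume that $E$ is flat at $\lb$. Then so is $PE'$.

\pfstep{(1) Gaining one order at $\rb$.} Suppose that $E'\in\cZ^{a,\gamma}$ and $PE'\in\cZ^{\infty,\gamma}$. The mirror image of Lemma~\ref{LemmaOne} gives $Z_0\in\cZ^{a,\gamma-}$ and $W\in\cZ^{\infty,\gamma-}$ such that $Z_0P-E'$ and $WP-PE'$ are flat at $\rb$. Then $(PZ_0-W)P$ is flat at $\rb$. The last statement of Lemma~\ref{LemmaOne} now gives $Z_1\in\cZ^{a-,\gamma-}$ such that $PZ_1-(PZ_0-W)$ is flat at $\lb$ and $Z_1P\in\cZ^{a-,(\gamma+1)-}$. Therefore
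\[
  P(Z_0-Z_1)\in\cZ^{\infty,\gamma-},\qquad (Z_0-Z_1)P-E'\in\cZ^{a-,(\gamma+1)-}.
\]

\pfstep{(2) Summation.} Iterating (1) yields corrections $Z^{(i)}\in\cZ^{a-,(b+i)-}$ with $PZ^{(i)}\in\cZ^{\infty,(b+i)-}$. Take asymptotic sums at $\rb$,
\[
  \cZ^{a-,b-}\ni\tilde Z\sim\sum Z^{(i)},\qquad\cZ^{\infty,b-}\ni\tilde W\sim\sum PZ^{(i)}.
\]
Both $\tilde ZP-E'$ and $P\tilde Z-\tilde W$ are flat at $\rb$. By Lemma~\ref{LemmaOne} with $b=\infty$, there is $\hat Z$, flat at $\rb$, such that $P\hat Z-(P\tilde Z-\tilde W)$ is flat at $\lb$. Take $Z=\tilde Z-\hat Z$.
\end{proof}

\begin{cor}[Existence]
\label{CorEx}
The operator $P$ has a two-sided parametrix.
\end{cor}

\begin{proof}
Let $E=PQ_R-\Id$ and $E'=Q_RP-\Id$. Both $E$ and $PE'=EP$ are flat at $\ff$, so $E,E'\in\cA^{a,b}(X^2)$ by Corollary~\ref{CorDesc}. Apply Proposition~\ref{PropTwo} with $\cZ=\cA(X^2)$, and take $Q_R-Z$.
\end{proof}

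\subsection{Expansions of parametrices}

From now on $a,b$ are as in (H3), and we decrease them slightly when necessary.

\begin{prop}[Expansion at $\lb$]
\label{PropLB}
Let $K\in\cA^{(a,0,b)}$ with $PK$ flat at $\lb$. For $y_0\in\pa X$ and $N\in\N$, there is a monic polynomial $L(y,\cdot)$, smooth in $y$ near $y_0$ and constant if $\nu=0$, which vanishes at each $z$ to order at most $m_+(y,z)$, such that for $y$ near $y_0$
\[
  L(y,D)(x\pa_y)^\beta K\in\cA^{(a+N,0,b)}\quad\text{for all }\beta.
\]
\end{prop}

\begin{proof}
Choose $M>a+N$ with $I(y_0,z)\neq0$ on $\Re z=M$. Let $\ell(y,\cdot)$ be the monic polynomial whose roots, with multiplicity, are the zeros of $I(y,\cdot)$ in $\alpha<\Re z<M$. By the residue formula for their power sums, $\ell$ is smooth in $y$ near $y_0$. For $U\in\cA^{(a,0,b)}$ and $\gamma<M$,
\begin{equation}
\label{EqDiv}
  I(y,D)U\in\cA^{(\gamma,0,b)}\ \Longrightarrow\ \ell(y,D)U\in\cA^{(\gamma,0,b)}.
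\end{equation}
Indeed, let $\hat u(z)=\int s^{-z}\chi(s)U\,ds/s$, with $s=x/r$ as above. Then $I\hat u$ extends holomorphically to $\Re z<\gamma$, with rapid decay in strips. By (H1), $\ell/I$ is holomorphic and polynomially bounded on $\alpha\leq\Re z\leq M$, as are its $y$-derivatives. Shifting the contour in the inverse transform of $\ell\hat u$ proves \eqref{EqDiv}.

Suppressing $y$, put
\[
  L_j(z)=\prod_{l=0}^{j-1}\ell(z-l)^{1+\nu l},\qquad\Pi_j(z)=\prod_{l=0}^{j-1}\ell(z-l)^\nu,\qquad\tilde L_j=L_{j+1}/\ell.
\]
Then $\tilde L_j(z+1)=\Pi_j(z)L_j(z)$, and $L_j$ divides $\Pi_j\pa_yL_j$. Consequently,
\begin{equation}
\label{EqStep}
  L_j(D)U\in\cA^{(a+j,0,b)}\ \Longrightarrow\ \tilde L_j(D)xU,\ \tilde L_j(D)x\pa_yU\in\cA^{(a+j+1,0,b)}.
\end{equation}
Let $\cM_i$ be the space of $U$ with $L_j(D)U\in\cA^{(a+j,0,b)}$ for $0\leq j\leq i$. By \eqref{EqStep}, $x$ and $x\pa_y$ map $\cM_i$ to $\cM_{i+1}\subset\cM_i$.

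We have $K\in\cM_0$. Suppose that $K\in\cM_i$ with $i<N$. Expand $PK$ by Lemma~\ref{LemmaAct}(2) and apply $\tilde L_i(D)$, which commutes with the Mellin multipliers. By \eqref{EqStep} we get $I(y,D)\tilde L_i(D)K\in\cA^{(a+i+1,0,b)}$, and \eqref{EqDiv} gives $K\in\cM_{i+1}$. Thus $K\in\cM_N$, and $L=L_N$ has the stated properties.
\end{proof}

\begin{prop}[Expansion at $\ff$]
\label{PropFF}
Let $K\in\cA^{(a,0,b)}$ with $PK\in\cS^{\infty,b}$ and $KP$ flat at $\rb$. For $y_0\in\pa X$ and $M\in\N$ there are $N\in\N$ and a monic polynomial $\Lambda(y',\cdot)$, smooth in $y'$ near $y_0$, whose roots are exponents of $\cG(y')$, such that
\begin{equation}
\label{EqFF}
  \Lambda(y',\cR)\cR_NK\in\cA^{(a,M,b)}.
\end{equation}
Along the integral curves of $\cR$, the kernel $K$ has index set $\N_0\extcup\cG(y')$. If $\nu=0$, then $K\in\Psi_0^{-\infty,(\cF_+,\,\N_0\extcup\cG,\,\cF_-+d)}$.
\end{prop}

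\begin{proof}
\pfstep{(1) Gain of tangential derivatives.} We claim that
\begin{equation}
\label{EqGain}
  \cR_NK\in\cK_N\quad\text{for all }N
\end{equation}
near $(0,y_0,0,y_0)$. Replace $K$ by $\phi K\psi$, where $\phi,\psi$ are cutoffs in the chart, $\psi=1$ near $(0,y_0)$, and $\phi=1$ near $\operatorname{supp}\psi$. Since $(1-\phi)K\psi$ is flat at $\ff$, we still have $PK\in\cS^{a,b}$. Replacing $P$ by its local form $\Op(k)$ also produces only errors which are flat at $\ff$. Now $\cR_NPK\in\cA^{(a,N,b)}\subset\cK_N$. If \eqref{EqGain} holds for all smaller $N$, then Lemmas~\ref{LemmaAct}(3) and~\ref{LemmaK}(1) give $P\cR_NK\in\cK_N$. Lemma~\ref{LemmaK}(2) completes the induction.

By the same lemmas, \eqref{EqGain} persists when a 0-differential operator is applied to $K$. It also persists under $D'$ and functions of $y'$, which commute with $\cR$.

\pfstep{(2) Taylor expansion in $w$.} Proposition~\ref{PropLB} and its mirror image give polynomials $L,L'$ with
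\[
  L(y,D)(x\pa_y)^\beta K\in\cA^{(a+2M,0,b)},\qquad L'(y',D')K\in\cA^{(a,0,b+M)}.
\]
We will apply Lemma~\ref{LemmaK}(3). Its proof shows that when $a'=a$ or $b'=b$, the loss in that weight is arbitrarily small for one fixed large $N$. Take such an $N$, let $F=\cR_NK$, and put
\[
  F_\beta(x,x',y')=\tfrac{1}{\beta!}(x\pa_y)^\beta F|_{w=0},\qquad|\beta|<M.
\]
The field $\cR$ commutes with $x\pa_y$ and restricts to $D+D'$ on $w=0$. Hence
\begin{align*}
  \beta!\,L(y',D)F_\beta&=\bigl(\cR_NL(y,D)(x\pa_y)^\beta K\bigr)|_{w=0}=O(x^{a+2M-1}x'^{\,b-\eps}),\\
  \beta!\,L'(y',D')F_\beta&=x^{|\beta|}\bigl(\pa_y^\beta\cR_NL'(y',D')K\bigr)|_{w=0}=O(x^{a+|\beta|-\eps}x'^{\,b+M-1})
\end{align*}
for all $\eps>0$. The same bounds hold after applying powers of $D$ and $D'$.

Let $\Lambda$ be any polynomial such that $\Lambda(z+z')$ lies in the ideal generated by $L(y',z)$ and $L'(y',z')$. Since $\Lambda(\cR)F\in\cK_N$, Taylor's formula and the preceding bounds give
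\begin{equation}
\label{EqTaylor}
\begin{split}
  \Lambda(\cR)F&=\sum_{|\beta|<M}\Bigl(\frac wx\Bigr)^\beta\Lambda(D+D')F_\beta+O(x^{a-\eps}x'^{\,b-\eps}|w|^M)\\
  &=O(x^{a-\eps}x'^{\,b-\eps}\rho^{M-1}).
\end{split}
\end{equation}
As $a+b>d\geq1$, this implies the pointwise bound of $\cA^{(a,M,b)}$.

\pfstep{(3) Choice of $\Lambda$.} Consider multiplication by $z+z'$ on $\C[z,z']/(L(y',z),L'(y',z'))$. Its eigenvalues are sums of a root of $L$ and a root of $L'$, so they are exponents of $\cG(y')$. Its characteristic polynomial is smooth in $y'$ and, by Cayley--Hamilton, lies in the ideal with smooth coefficients. This proves \eqref{EqFF}.

At a fixed $y'$ we may use the minimal polynomial instead. Since $(u+v)^{k+k'+1}$ lies in the ideal $(u^{k+1},v^{k'+1})$, the minimal polynomial divides a finite product $\prod(z-z_0)$ over distinct pairs $(z_0,k)\in\cG(y')$. Integrating \eqref{EqTaylor} along $\cR$ gives the index set $\N_0\extcup\cG(y')$. If $\nu=0$, the minimal polynomial is independent of $y'$. Together with Proposition~\ref{PropLB} and its mirror image, this gives polyhomogeneity \cite[Proposition~4.14.2]{Mel}.
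\end{proof}

If $Q$ is a two-sided parametrix, then $K=Q-Q_0$ satisfies the hypotheses of both propositions. With Corollary~\ref{CorEx}, this proves parts (1) and (2) of Theorem~\ref{ThmVar}.

\subsection{Constant boundary spectrum}

\begin{proof}[Proof of Theorem~\ref{ThmSharp}]
Let $Q_0+K$ be a two-sided parametrix. By Proposition~\ref{PropFF} and Borel's lemma, $K=K_1+A$ with polyhomogeneous summands, where $K_1$ has index set $\N_0\extcup\cG_\Z$ at $\ff$ and $A$ has no integer exponents there. Composition with $P$ preserves index sets. So the left side of $PA=PK-PK_1$ has no integer exponents at $\ff$, while the right side has only integer ones. Thus $PA$ is flat at $\ff$, and similarly so is $AP$.

Apply Proposition~\ref{PropTwo} to $(PA,AP)$ with $\cZ=\rho^\infty\cS$. We obtain $Z$, flat at $\ff$, such that $P(A-Z)$ is flat at $\lb$ and $\ff$, and $(A-Z)P$ is flat at $\rb$ and $\ff$. Hence $Q=Q_0+K_1+Z$ is a two-sided parametrix. By Proposition~\ref{PropFF} it is polyhomogeneous with the stated index sets at $\lb$ and $\rb$, and $Z$ does not contribute at $\ff$. The error $\Id-PQ$ has index set $\cF_-+d$ at $\rb$ and is flat at the other faces, so it has the stated form. The same reasoning applies to $\Id-QP$. The last assertion follows from Corollary~\ref{CorDesc}.
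\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmOpt}]
Fix $y_0\in\pa X$. Compactness is not used in steps (1)--(3).

\pfstep{(1) Formal solutions with all logarithms.} By Lemma~\ref{LemmaAct}(2), $P(x^\zeta f)\sim\sum_{i\geq0}x^{\zeta+i}p_i(\zeta)f$ for $f\in C^\infty(\pa X)$. The $p_i(\zeta)$ are differential operators on $\pa X$, entire in $\zeta$, and $p_0=I$. Let $(z,k)\in\cF_+$ with $k=m_+(z)-1$. Write $z=z_1+j$, where $z_1$ is the leftmost exponent of $\cF_+$ in $z+\Z$. Define
\[
  U_0=I(y,\zeta)^{-1},\qquad U_l=-I(y,\zeta+l)^{-1}\sum_{i=1}^lp_i(\zeta+l-i)U_{l-i}.
\]
Since the zeros of $I$ and their orders are constant, $U_l$ has a pole of order at most $m_+(z_1+l)$ at $z_1$. The series
\begin{equation}
\label{EqFormal}
  \operatorname*{Res}_{\zeta=z_1}\ \sum_{l\geq0}x^{\zeta+l}U_l(\zeta)f
\end{equation}
has index set $\cF_+$ and exponents in $z+\Z$, and $P$ maps it to $\operatorname{Res}x^\zeta f=0$. Its coefficient of $x^z(\log x)^k$ is $C_zf$, where $C_z$ is a differential operator.

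Choose $W\in\Psi_0^{-\infty}$ with indicial family $e^{\zeta^2}$, using a kernel which is Gaussian in $\log t$. For the operator $P+vxW$, $v\in\R$, the coefficient of $v^j$ in $U_j$ is
\[
  (-1)^j\prod_{i=0}^{j-1}e^{(\zeta+i)^2}\Big/\prod_{i=0}^jI(y,\zeta+i),
\]
which has a pole of order exactly $k+1$ at $z_1$. So $(C_z1)(y_0)$ is a nonzero polynomial in $v$. The same holds for the transpose. Avoiding countably many $v$, we may replace $P$ by $P+vxW$ and assume that
\begin{equation}
\label{EqC}
  (C_z1)(y_0)\neq0\quad\text{for all exponents }z,\ \text{for both }P\text{ and }P^t.
\end{equation}
Let $Q=Q_0+K$ be given by Theorem~\ref{ThmSharp}. If $\cG_\Z=\emptyset$, put $A=0$, $\tilde P=P$ and go to step (5).

\pfstep{(2) Choice of the logarithmic terms.} For an exponent $j$ of $\cG_\Z$, let $\kappa_j$ be maximal with $(j,\kappa_j)\in\cG_\Z$. Let $c_j(U)$ be the coefficient of $\rho^j(\log\rho)^{\kappa_j}$ in the expansion of $U|_{y'=y_0}$ along $\cR$. Let $\cH$ be the Fr\'echet space of those $H\in\Psi^{-\infty,(\cF_+,\cF_-+d)}$ which have only integer exponents at $\ff$ and for which $PH$ and $HP$ are flat at $\ff$.

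Each $c_j$ is nonzero on $\cH$. Indeed, write $(j,\kappa_j)=(z,k)+(z',k')$ with $(z,k)\in\cF_+$ and $(z',k')\in\cF_-+d$. Then $k$ and $k'$ are maximal. Let $u,u'$ be asymptotic sums of the corresponding series \eqref{EqFormal} for $P$ and $P^t$, with $f=1$. We have $u\otimes u'\in\cH$, and $\rho^jc_j(u\otimes u')$ is a linear combination of the independent monomials $x^\zeta x'^{\,\zeta'}w^\beta$ of degree $j$. The coefficient of $x^zx'^{\,z'}$ is nonzero by \eqref{EqC}.

Define $\sN$ on expansions at $\ff$ with integer exponents by $\sN((\log\rho)^kU)=k(\log\rho)^{k-1}U$ for $U$ smooth at $\ff$. Since $\log(x'/\rho)$ and $\log(x/\rho)$ are smooth at $\ff$, one may use $\log x'$ or $\log x$ instead of $\log\rho$ here. Hence $\sN$ commutes with composition with $P$ on either side. By Baire's theorem, there is $H\in\cH$ with
\begin{equation}
\label{EqH}
  c_j(\sN K+H)\neq0\quad\text{for all exponents $j$ of }\cG_\Z.
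\end{equation}

\pfstep{(3) A primitive of $H$.} Let $j_0>d$ be the least exponent of $\cG_\Z$. Integrate the expansion of $H$ at $\ff$ termwise in $\log\rho$, and let $A_0\in\cA^{(a,j_0,b)}$ be an asymptotic sum of the result. Then $\sN A_0=H$, so $\sN(PA_0)=0=\sN(A_0P)$. That is, $PA_0,A_0P\in\rho^{j_0}\cS^{a,b}$. Apply Proposition~\ref{PropTwo} to this pair with $\cZ=\rho^{j_0}\cS$, and put $A=A_0-Z$. Then
\begin{equation}
\label{EqA}
  \sN A=H,\qquad T:=PA\in\rho^{j_0}\cS^{\infty,b},\qquad T':=AP\in\rho^{j_0}\cS^{a,\infty}.
\end{equation}
The kernel $A$ is polyhomogeneous at $\ff$ by construction, and at the side faces, with index sets $\cF_+$ and $\cF_-+d$, by Proposition~\ref{PropLB}.

\pfstep{(4) Construction of $\tilde P$.} By (H2), $T^k\in\rho^k\cS^{\infty,b}$ and $T'^k\in\rho^k\cS^{a,\infty}$ for $k\geq1$. So $T^kP=PT'^k$ is flat at both side faces and lies in $x^k\Psi_0^{-\infty}$. We can therefore form in the small calculus the asymptotic sum
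\[
  \tilde P\sim\sum_{k\geq0}(-T)^kP=\sum_{k\geq0}P(-T')^k.
\]
Write $PQ=\Id-R$. Then
\[
  \sum_{k<N}(-T)^kP(Q+A)=\Id-(-T)^N-\sum_{k<N}(-T)^kR,
\]
and the rest of $\tilde P$ lies in $x^N\Psi_0^{-\infty}$. Hence $\tilde P(Q+A)-\Id\in\cA^{(a+N,N,b)}$ for all $N$. With the mirror argument, this shows that $Q_1=Q+A$ is a two-sided parametrix of $\tilde P$. By \eqref{EqH} and \eqref{EqA}, it contains a nonzero term $\rho^j(\log\rho)^{\kappa_j+1}$ for every exponent $j$ of $\cG_\Z$.

\pfstep{(5) Lower bounds.} Let $\tilde Q$ be as in the theorem. By Corollary~\ref{CorDesc}, $G=Q_1-\tilde Q$ is fully residual. Suppose that $(z,k)\in\cF_+\setminus\cE_\lb$; we may take $k$ maximal. Let $u_f$ be $\chi(x)$ times the series \eqref{EqFormal}, truncated at $l<M$, where $\alpha+M>\Re z$. Then $Pu_f=O(x^{\alpha+M})$. Since $T$ is flat at $\lb$, also $\tilde Pu_f=O(x^{\alpha+M})$. In the identity
\[
  u_f=\tilde Q\tilde Pu_f+\bigl(G\tilde P+\Id-Q_1\tilde P\bigr)u_f,
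\]
the first term on the right contains no $x^z(\log x)^k$, by (H2). The operator in parentheses is fully residual, and $u_f$ depends on $f$ through a differential operator. Comparing coefficients of $x^z(\log x)^k$ therefore shows that $C_z$ has a smooth kernel on $\pa X\times\pa X$. But $C_z$ is a nonzero differential operator and $d\geq1$, a contradiction. So $\cE_\lb\supset\cF_+$, and by transposition $\cE_\rb\supset\cF_-+d$.

Under either of the last two hypotheses of the theorem, $G$ has index sets $\cF_+$ and $\cF_-+d$; in the two-sided case this follows from Theorem~\ref{ThmSharp}. Then $G$ has index set $\cG$ at $\ff$ and cannot cancel the terms found in step (4). So $(j,\kappa_j+1)\in\cE_\ff$ for all exponents $j$ of $\cG_\Z$.
\end{proof}

\begin{rmk}[One-sided parametrices]
The extra hypothesis at $\ff$ in Theorem~\ref{ThmOpt} is needed. If $I$ has finitely many zeros, then $K_0=\sum_k(-\log x')^k\sN^kK/k!$ is a finite sum. It satisfies $\sN K_0=0$, and $PK_0$ has the same expansion at $\ff$ as $PK$. Solving away the error at $\lb$ term by term gives a right parametrix which is smooth at $\ff$, at the price of more logarithms at $\rb$.
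\end{rmk}

\subsection{Variable boundary spectrum}

\begin{proof}[Proof of Theorem~\ref{ThmVar}(3)]
\pfstep{The nonresonant case.} Let $\cB$ consist of those $U\in\cA^{(a,0,b)}$ which, for each $M$ and near each fiber of $\ff$, agree modulo $\cA^{(a,M,b)}$ with a finite sum of integrals
\[
  \oint\rho^z\Lambda(y',z)^{-1}q(z)\,dz.
\]
Here $\Lambda$ is a monic polynomial, smooth in $y'$ and without integer roots, and $q$ is holomorphic on and inside the contour with values in $\cS^{a,b}$.

This space is a $C^\infty(X^2)$-module, and it does not depend on the choice of $\rho$. It is also invariant under transposition, since modulo $O(\rho^N)$
\[
  \Lambda(y',z)^{-1}=\sum_{j<N}\bigl(\Lambda(y,z)-\Lambda(y',z)\bigr)^j\Lambda(y,z)^{-j-1}.
\]
Left composition with $P$ commutes with functions of $(x',y')$, and $\rho^z=x'^{\,z}(x'/\rho)^{-z}$. So $P\cB\subset\cB$ by Lemma~\ref{LemmaAct}(1), and by transposition $\cB P\subset\cB$. Elements of $\cB$ have no integer exponents along $\cR$, so those of $\cB\cap\cS^{a,b}$ are flat at $\ff$.

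Let $Q_0+K$ be a two-sided parametrix. By \eqref{EqFF}, the Mellin transform of $\chi(\rho)K$ in $\rho$ extends meromorphically to $\Re z<M$, with denominator $\Lambda(y',z)z(z-1)\cdots(z-N+1)$. Since $P$ is not resonant, the poles at the integers are simple and separated from the roots of $\Lambda$. Their residues form the Taylor series of an element of $\cS^{a,b}$. Shifting the contour and using a partition of unity, we obtain $K=K_1+A$ with $K_1\in\cS^{a,b}$ and $A\in\cB$. Then $PA$ and $AP$ lie in $\cB\cap\cS^{a,b}$, so they are flat at $\ff$. As in the proof of Theorem~\ref{ThmSharp}, Proposition~\ref{PropTwo} gives $Z$, flat at $\ff$, such that $Q_0+K_1+Z$ is a two-sided parametrix.

\pfstep{The resonant case.} Let $j$ be the least integer which is an exponent of some $\cG(y)$, say for $y=y_0$. Let $P_y=\Op(k(0,y,\cdot,\cdot))$ be the normal operator of $P$ at $y$. It is fully elliptic on the half space, with constant boundary spectrum. Its index set $\cG^y$, defined by \eqref{EqSets} with $\nu=0$, has the same exponents as $\cG(y)$.

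The terms of lowest order at $\ff$ of a kernel, restricted to the fiber over $y$, define a kernel on the half space. We call it the \emph{leading part}; it is homogeneous in $(x,x',w)$ up to logarithms. On leading parts, composition with $P$ on either side becomes composition with $P_y$. Our results apply to $P_y$ acting on such kernels, since cutting $P_y$ off to be properly supported changes $P_yU$ only by a kernel which is flat at $\lb$ and $\ff$.

Apply steps (2) and (3) of the preceding proof to $P_{y_0}$, taking $H=u\otimes u'$ for the exponent $j$. By minimality of $j$, the exponents $z,z'$ used there are leftmost in their classes modulo $\Z$, so \eqref{EqC} holds for them without any perturbation. We obtain a kernel $A$ of order $j$ at $\ff$. Its leading part over $y_0$ contains a power of the logarithm which $\cG^{y_0}$ does not allow, and $P_{y_0}AP_{y_0}\in x^j\Psi_0^{-\infty}$ by \eqref{EqA}. Let $\Theta\in x^j\Psi_0^{-\infty}$ be a compactly supported operator on $X$ which agrees with $P_{y_0}AP_{y_0}$ near the fiber over $y_0$.

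Suppose that $P$ and $P-\Theta$ both had two-sided parametrices $Q,\tilde Q$ which are smooth at $\ff$. Then $\Delta=\tilde Q-Q\in\cS^{a,b}$, and modulo kernels flat at $\ff$,
\begin{equation}
\label{EqDelta}
  P\Delta=\Theta\tilde Q,\qquad\Delta P=\tilde Q\Theta,\qquad P\Delta(P-\Theta)=\Theta.
\end{equation}
If $\Delta$ vanished at $\ff$ to exact order $i<j$, its leading part over some $y$ would be nonzero and annihilated by $P_y$ on both sides. By Proposition~\ref{PropLB} and Corollary~\ref{CorDesc}, such a kernel is fully residual and has index set $\cG^y$ at $\ff$. This contradicts the minimality of $j$. So $\Delta\in\rho^j\cS^{a,b}$.

Let $U$ be the difference of the parts of order $j$ of $\Delta$ and $A$ over $y_0$, and let $V=P_{y_0}U$. By \eqref{EqA} and \eqref{EqDelta}, $V$ is homogeneous of degree $j$, has weight $a+j$ at $\lb$, and satisfies $VP_{y_0}=0$. Corollary~\ref{CorDesc} shows that $V$ has weight $a+b+j>j$ at $\ff$, so $V=0$. In the same way $UP_{y_0}=0$. As before, $U$ then has index set $\cG^{y_0}$ at $\ff$. Since $\Delta$ has no logarithms at $\ff$, this contradicts the choice of $A$. Hence $P$ or $P-\Theta$ has no two-sided parametrix which is smooth at $\ff$.
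\end{proof}

\end{document}
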